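# A SHORT CONSTRUCTION OF REFLEXIVE SUBGROUPS OF THE BAER-SPECKER GROUP

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Eklof and Mekler asked whether every dual group $G$ of infinite rank satisfies $G\cong G\oplus\mathbb Z$. Under Martin's axiom, Göbel and Shelah found reflexive counterexamples inside the Baer-Specker group which are slender and have only scalar endomorphisms modulo those of finite rank. We give a short proof of their theorem. An alternating form replaces their pair of groups by a single self-dual group, and one counting lemma, proved by taking a pseudo-intersection, replaces their forcing argument. The rest is linear algebra. In the last section we restate briefly their proof that dual groups above a supercompact cardinal have large summands.

## 1. INTRODUCTION

All groups are abelian. We write $G^*=\operatorname{Hom}(G,\mathbb Z)$ and call groups isomorphic to some $G^*$ *dual groups*. As in Bass [1], $G$ is *reflexive* if the evaluation map
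$$\sigma:G\longrightarrow G^{**},\qquad \sigma(g)(\varphi)=\varphi(g),$$
is bijective. Eklof and Mekler [6, p. 455, Problem 12] asked whether $G\cong G\oplus\mathbb Z$ for every dual group of infinite rank. Göbel and Shelah constructed reflexive counterexamples from $\diamondsuit_{\aleph_1}$ in [8], from CH in [9], and from Martin's axiom MA in [10]. The last paper also shows that very large dual groups must decompose.

**Theorem 1.1** ([10]). *Let $\kappa$ be supercompact and let $H$ be a dual group with $|H|\geq\kappa$. For each cardinal $\chi<\kappa$, some direct summand $H'$ of $H$ satisfies $\chi\leq|H'|<\kappa$.*

Our subject is the main theorem of [10], which concerns the Baer-Specker group $P=\mathbb Z^\omega$. Write its elements as $\mathbf x=\sum_{i\in\omega}x_i\mathbf e_i$. Let $S=\bigoplus_{i\in\omega}\mathbb Z\mathbf e_i$, and let
$$\mathbb D=\{\mathbf x\in P:\text{ each } m\geq1\text{ divides almost all }x_i\}$$
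be the $\mathbb Z$-adic closure of $S$ in $P$. For $\mathbf x\in\mathbb D$ and $\mathbf y\in P$ the scalar product
$$\Phi(\mathbf x,\mathbf y)=\sum_{i\in\omega}x_iy_i$$
converges in the $\mathbb Z$-adic completion $\widehat{\mathbb Z}$ of $\mathbb Z$. The symbol $\subseteq_*$ denotes a pure subgroup, and $\operatorname{Fin}H$ is the ideal of endomorphisms of $H$ with image of finite rank. A group is *$\aleph_1$-free* if its countable subgroups are free. It is *slender* if every homomorphism from $P$ into it kills almost all $\mathbf e_i$.

**Theorem 1.2** ([10]). *(ZFC + MA) There are groups $H_1,H_2$ such that, for $i=1,2$:*

(i) *$S\subseteq H_i\subseteq_*\mathbb D$.*

(ii) *$H_i$ is $\aleph_1$-free and slender.*

(iii) *$\Phi$ maps $H_1\times H_2$ into $\mathbb Z$ and induces isomorphisms $H_1^*\cong H_2$ and $H_2^*\cong H_1$, and $H_i$ is reflexive.*

(iv) *$H_i\oplus\mathbb Z\not\cong H_i$.*

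(v) *$\operatorname{End}H_i=\mathbb Z\oplus\operatorname{Fin}H_i$.*

Our groups also satisfy $H_1\cong H_2$, so they are self-dual.

The proof in [10] builds two chains of groups in alternation. Each new element comes from a forcing notion with five families of dense sets, two of which need long matrix arguments. We make two changes. First, we twist $\Phi$ into an alternating form. Every element of $\mathbb D$ is then orthogonal to itself, and one chain is enough. Second, we show that a homomorphism which maps the annihilator of a small group onto a small set factors through finitely many pairings with elements of that group (Main Lemma 2.2). This one statement disposes of the unwanted functionals and of the unwanted endomorphisms.

Several ingredients are older. The plan of enlarging groups while keeping a pairing integer valued is that of [8, 9, 10]. The pseudo-intersection step in Main Lemma 2.2 follows the method of Eda [5] and Blass [3, Section 3] for small subgroups of $P$. Under CH, Blass and Göbel [4] killed endomorphisms by summing finitely supported vectors that are eventually annihilated by given functionals. They also used an eigenspace argument and the integrality of the resulting scalar, as we do in Corollary 2.4. The deduction of (iv) from (v) is the usual index argument. No result of these papers is assumed below.

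## 2. A SELF-DUAL GROUP UNDER MARTIN'S AXIOM

Put $\mathfrak c=2^{\aleph_0}$. We use MA only through the following standard consequence. By Bell [2] it is equivalent to MA for $\sigma$-centered posets, which is the hypothesis used in [10].

> $P(\mathfrak c)$: Given fewer than $\mathfrak c$ subsets of a countable set, any finitely many of which have infinite intersection, there is an infinite set contained in each of them up to finitely many elements.

We also quote two classical theorems of Baer and Specker, see [7, §§19, 94] and [12]: $P$ is $\aleph_1$-free, and $\mathbb Z$ is slender.

Recall that $\mathbb D\subseteq_*P$ and $\mathbb Z\subseteq_*\widehat{\mathbb Z}$, and that $\widehat P=\widehat{\mathbb Z}^{\,\omega}$ is torsion-free with $\bigcap_{m\geq1}m\widehat P=0$. If $S\subseteq G\subseteq_*\mathbb D$, then $G/S$ is divisible, and hence

(2.1) *a homomorphism from $G$ to $\widehat P$ or $\widehat{\mathbb Z}$ is determined by its restriction to $S$.*

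Each homomorphism $f:S\to P$ extends to a homomorphism $\mathbb D\to\widehat P$ by $f(\mathbf x)=\sum x_if(\mathbf e_i)$, and we keep the name $f$ for the extension. Functionals are included by identifying $\mathbb Z$ with $\mathbb Z\mathbf e_0$. We call $f$ *almost scalar* if $(f-t)(S)$ has finite rank for some $t\in\mathbb Z$.

The automorphism $J\mathbf y=(y_1,-y_0,y_3,-y_2,\dots)$ of $P$ maps $S$ onto $S$ and $\mathbb D$ onto $\mathbb D$. For $\mathbf x\in\mathbb D$ and $\mathbf y\in P$ put
$$[\mathbf x,\mathbf y]=\Phi(\mathbf x,J\mathbf y)=\sum_{i\in\omega}(x_{2i}y_{2i+1}-x_{2i+1}y_{2i})\in\widehat{\mathbb Z}.$$
On $\mathbb D$ we have $[\mathbf x,\mathbf x]=0$ and $[\mathbf x,\mathbf y]=-[\mathbf y,\mathbf x]$. The map $\mathbf y\mapsto[\ ,\mathbf y]$ is an isomorphism from $P$ onto $S^*$. For $A\subseteq\mathbb D$ and finite $E\subseteq\mathbb D$ let
$$A^\perp=\{\mathbf x\in\mathbb D:[\mathbf x,A]\subseteq\mathbb Z\},\qquad E^0=\{\mathbf u\in S:[\mathbf u,\mathbf b]=0\text{ for all }\mathbf b\in E\}.$$
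Then $S\subseteq A^\perp\subseteq_*\mathbb D$, and $S/E^0$ embeds in $\mathbb Z^E$.

**Definition 2.1.** *Let $\mathfrak P$ be the set of groups $A$ with $S\subseteq A\subseteq_*\mathbb D$, $|A|<\mathfrak c$ and $A\subseteq A^\perp$. For $A\in\mathfrak P$ and $\mathbf a\in A^\perp$ let $A(\mathbf a)$ be the pure closure of $A+\mathbb Z\mathbf a$ in $\mathbb D$.*

As $[\mathbf a,\mathbf a]=0$, the form is integer valued on $A+\mathbb Z\mathbf a$. As $\widehat{\mathbb Z}/\mathbb Z$ is torsion-free, it is integer valued on the pure closure too. Thus $A(\mathbf a)\in\mathfrak P$ and $|A(\mathbf a)|=|A|$.

**Main Lemma 2.2.** *(ZFC + MA) Let $A\in\mathfrak P$ and let $f:S\to P$ be a homomorphism. If $|f(A^\perp)|<\mathfrak c$, then $f(E^0)=0$ for some finite $E\subseteq A$.*

**Proof.** Suppose there is no such $E$. Then each of the sets
$$X_E=\{\mathbf u\in E^0:f(\mathbf u)\neq0\}\qquad(E\subseteq A\text{ finite})$$
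is nonempty, and it is infinite because it is closed under nonzero multiples. Moreover $X_E\cap X_{E'}=X_{E\cup E'}$. So $P(\mathfrak c)$ gives $\mathbf u_n\in S$ $(n\in\omega)$ such that all $f(\mathbf u_n)\neq0$ and

(2.2) *for each $\mathbf b\in A$, we have $[\mathbf u_n,\mathbf b]=0$ for almost all $n$.*

Choose $k_0<k_1<\cdots$ with $k_n!\,f(\mathbf u_n)\notin k_{n+1}!\,\widehat P$, and for $Y\subseteq\omega$ put
$$\mathbf a_Y=\sum_{n\in Y}k_n!\,\mathbf u_n .$$
Since $S\subseteq A$, this sum is finite in each coordinate by (2.2). Its tail from $n$ on is divisible by $k_n!$ in $P$. Hence $\mathbf a_Y\in\mathbb D$, the series converges $\mathbb Z$-adically in $\mathbb D$, and we may apply homomorphisms to it term by term. By (2.2), $[\mathbf a_Y,\mathbf b]$ is a finite sum of integers for each $\mathbf b\in A$, so $\mathbf a_Y\in A^\perp$. If $n$ is the first place where $Y$ and $Y'$ differ, then
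$$f(\mathbf a_Y)-f(\mathbf a_{Y'})\equiv\pm k_n!\,f(\mathbf u_n)\not\equiv0\pmod{k_{n+1}!\,\widehat P}.$$
Thus $f$ takes $\mathfrak c$ values on $A^\perp$, a contradiction. $\square$

The two extension steps of the construction follow by linear algebra.

**Corollary 2.3.** *(ZFC + MA) If $A\in\mathfrak P$ and $\mathbf c\in P\setminus A$, then $[\mathbf a,\mathbf c]\notin\mathbb Z$ for some $\mathbf a\in A^\perp$.*

**Proof.** Otherwise $[\ ,\mathbf c]$ takes only countably many values on $A^\perp$, so it vanishes on $E^0$ for some finite $E\subseteq A$. A functional on $S$ which vanishes on the common kernel of finitely many others is a rational linear combination of them. Hence $\mathbf c$ is a rational linear combination of $E$. But $A$ is pure in $P$, so $\mathbf c\in A$, a contradiction. $\square$

**Corollary 2.4.** *(ZFC + MA) If $A\in\mathfrak P$ and $f:S\to P$ is a homomorphism which is not almost scalar, then there is $B\in\mathfrak P$ with $A\subseteq B$, $|B|=|A|$ and $f(B)\not\subseteq B^\perp$.*

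**Proof.** We claim that $f(\mathbf a)\notin A(\mathbf a)$ for some $\mathbf a\in A^\perp$. Suppose not. Then $f$ maps $A$ into $A$ and $A^\perp$ into $A^\perp$. The quotient $A^\perp/A$ is torsion-free and divisible, hence a $\mathbb Q$-vector space, and $f$ induces a linear map on it which sends every vector into its own span. Such a map is multiplication by a scalar $r/s$, with $r,s\in\mathbb Z$ and $s\geq1$. Therefore
$$(sf-r)(A^\perp)\subseteq A,$$
and by Main Lemma 2.2 the map $sf-r$ vanishes on some $E^0$. As $E^0$ is a nonzero pure subgroup of $S$, it contains an element $\mathbf u$ whose coordinates have greatest common divisor $1$. From $sf(\mathbf u)=r\mathbf u$ we get $t=r/s\in\mathbb Z$. Now $f-t$ vanishes on $E^0$, so $(f-t)(S)$ has finite rank. This contradiction proves the claim.

Fix such an $\mathbf a$. If $f(\mathbf a)\notin\mathbb D$, take $B=A(\mathbf a)$. Otherwise Corollary 2.3 gives $\mathbf b\in A(\mathbf a)^\perp$ with $[\mathbf b,f(\mathbf a)]\notin\mathbb Z$, and we take $B=A(\mathbf a)(\mathbf b)$. In both cases $\mathbf a\in B$ and $f(\mathbf a)\notin B^\perp$. $\square$

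**Lemma 2.5.** *(ZFC + MA) There is a group $H$ with $S\subseteq H\subseteq_*\mathbb D$ such that*

(a) *$H=\{\mathbf c\in P:[H,\mathbf c]\subseteq\mathbb Z\}$,*

(b) *every homomorphism $f:S\to P$ with $f(H)\subseteq H$ is almost scalar.*

**Proof.** List $P\times\operatorname{Hom}(S,P)$ as $(\mathbf c_\alpha,f_\alpha)$, $\alpha<\mathfrak c$. We define an increasing chain of groups $A_\alpha\in\mathfrak P$ with $|A_\alpha|\leq|\alpha|+\aleph_0$, starting from $A_0=S$ and taking unions at limits. To obtain $A_{\alpha+1}$ from $A_\alpha$, make the following two extensions in turn.

1. If $\mathbf c_\alpha\notin A_\alpha$, pass to $A_\alpha(\mathbf a)$, where $\mathbf a\in A_\alpha^\perp$ and $[\mathbf a,\mathbf c_\alpha]\notin\mathbb Z$ (Corollary 2.3).
2. If $f_\alpha$ is not almost scalar, extend further to some $B\in\mathfrak P$ of the same cardinality with $f_\alpha(B)\not\subseteq B^\perp$ (Corollary 2.4).

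The union $H$ of the chain is pure in $\mathbb D$, and $[H,H]\subseteq\mathbb Z$. If $[H,\mathbf c_\alpha]\subseteq\mathbb Z$, then the first extension was not made, so $\mathbf c_\alpha\in A_\alpha\subseteq H$. This proves (a). If $f_\alpha(H)\subseteq H$, then $f_\alpha(A_{\alpha+1})\subseteq H\subseteq A_{\alpha+1}^\perp$, so the second extension was not made. This proves (b). $\square$

**Proof of Theorem 1.2.** Take $H$ from Lemma 2.5 and put
$$H_1=H,\qquad H_2=JH.$$
Both groups satisfy (i). They are isomorphic, so (ii), (iv), (v) and reflexivity need only be checked for $H$.

*Proof of* (iii). Any $\varphi\in H^*$ agrees on $S$ with $[\ ,\mathbf c]$ for a unique $\mathbf c\in P$. By (2.1) they agree on $H$, and then $\mathbf c\in H$ by (a). So $\mathbf c\mapsto[\ ,\mathbf c]$ is an isomorphism $H\to H^*$. By antisymmetry, so is $\mathbf c\mapsto[\mathbf c,\ ]$. Since $[\mathbf x,\mathbf y]=\Phi(\mathbf x,J\mathbf y)$, this says that $\Phi$ is integer valued on $H_1\times H_2$ and induces isomorphisms $H_2\to H_1^*$ and $H_1\to H_2^*$. The resulting isomorphism $H_1\to H_2^*\to H_1^{**}$ is the evaluation map, so $H$ is reflexive.

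*Proof of* (v). Let $f\in\operatorname{End}H$. By (2.1) and (b) there is $t\in\mathbb Z$ such that $g=f-t$ maps $S$ to a group of finite rank. Hence, for some $n$, all coordinate functions $g_i$ of $g$ are rational linear combinations of $g_0,\dots,g_{n-1}$ on $S$. After clearing denominators, these relations hold on $H$ by (2.1). So $g(H)$ embeds in $\mathbb Z^n$, and $g\in\operatorname{Fin}H$. Also $\mathbb Z\cap\operatorname{Fin}H=0$, since $H$ is torsion-free of infinite rank.

*Proof of* (iv). If $H\oplus\mathbb Z\cong H$, there is an injective $f\in\operatorname{End}H$ with $H/f(H)\cong\mathbb Z$. Write $f=t+g$ as in (v). Injectivity gives $t\neq0$. Extend these maps to $V=\mathbb Q\otimes H$. The finite-dimensional space $W=g(V)$ is $f$-invariant, so $f(W)=W$, and $f$ acts on $V/W$ as multiplication by $t$. Thus $f(V)=V$ and $H/f(H)$ is torsion, a contradiction.

*Proof of* (ii). The group $H$ is $\aleph_1$-free because $P$ is. Let $h:P\to H$ be a homomorphism, and let $\pi_0,\pi_1$ be the projections of $P$ onto the even and the odd coordinates. Each $h\pi_k$ restricts to an endomorphism of $H$ which kills infinitely many $\mathbf e_i$. Its scalar part in (v) is therefore $0$, so it has finite rank. As $h=h\pi_0+h\pi_1$, the group $h(S)$ has finite rank, and so the projection to some finite set of coordinates is injective on it. Since $\mathbb Z$ is slender, each of these coordinates of $h(\mathbf e_i)$ vanishes for almost all $i$. Hence $h(\mathbf e_i)=0$ for almost all $i$, and $H$ is slender. $\square$

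## 3. SUMMANDS OF LARGE DUAL GROUPS

For completeness we include Theorem 1.1. The argument is the reflection argument of [10], expressed through an embedding instead of elementary submodels. If $\kappa$ is supercompact and $\lambda\geq\kappa$, there is an elementary embedding $j:V\to M$ of the universe into a transitive class, with critical point $\kappa$, such that $j(\kappa)>\lambda$ and $M^\lambda\subseteq M$; see [11, §22].

**Proof of Theorem 1.1.** We may assume that $H=G^*$ and that the underlying set of $G$ is a cardinal. Choose $j$ for $\lambda=|G|+|H|$. By its closure property, $M$ contains $G$, $H$, $j\restriction G$, $j\restriction H$ and a bijection between $H$ and $|H|$. In $M$ define
$$\rho:j(H)\longrightarrow H,\qquad\rho(\psi)=\psi\circ(j\restriction G).$$
For $h\in H$ and $g\in G$ we have $j(h)(j(g))=j(h(g))=h(g)$, so $\rho$ is a left inverse of $j\restriction H$. Thus, in $M$, the group $j(H)$ has a summand isomorphic to $H$, whose cardinality is at least $\chi=j(\chi)$ and less than $j(\kappa)$. By elementarity, $H$ has a summand $H'$ with $\chi\leq|H'|<\kappa$. $\square$

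## REFERENCES

[1] H. Bass, *Finitistic dimension and a homological generalization of semi-primary rings*, Trans. Amer. Math. Soc. **95** (1960), 466–488.

[2] M. G. Bell, *On the combinatorial principle $P(\mathfrak c)$*, Fund. Math. **114** (1981), 149–157.

[3] A. Blass, *Cardinal characteristics and the product of countably many infinite cyclic groups*, J. Algebra **169** (1994), 512–540.

[4] A. Blass, R. Göbel, *Subgroups of the Baer-Specker group with few endomorphisms but large dual*, Fund. Math. **149** (1996), 19–29.

[5] K. Eda, *A note on subgroups of $\mathbb Z^{\mathbb N}$*, in: Abelian Group Theory, Lecture Notes in Math. **1006**, Springer, 1983, 371–374.

[6] P. Eklof, A. Mekler, *Almost Free Modules: Set-theoretic Methods*, North-Holland, 1990.

[7] L. Fuchs, *Infinite Abelian Groups*, Vols. I, II, Academic Press, 1970, 1973.

[8] R. Göbel, S. Shelah, *Some nasty reflexive groups*, Math. Z. **237** (2001), 547–559.

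[9] R. Göbel, S. Shelah, *Decompositions of reflexive modules*, Arch. Math. **76** (2001), 166–181.

[10] R. Göbel, S. Shelah, *Reflexive subgroups of the Baer-Specker group and Martin's axiom*, in: Abelian Groups, Rings and Modules (Perth, 2000), Contemp. Math. **273**, Amer. Math. Soc., 2001, 145–158; arXiv:math/0009062.

[11] A. Kanamori, *The Higher Infinite*, Springer, 1994.

[12] E. Specker, *Additive Gruppen von Folgen ganzer Zahlen*, Portugaliae Math. **9** (1950), 131–140.
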